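\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title[The strata of a Lagrangian fibration]{Purity and depth of the strata of a Lagrangian fibration}
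\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi:X\to B$ be a projective Lagrangian fibration between smooth varieties, with $\dim B=n$. We prove that on every subvariety of $B$, the first Betti number of the fibers drops in pure codimension $1$. This gives a precise form to an expectation of Argyres--Martone; the same statement for Ng\^o's $\delta$-invariant is false. When $X$ is a projective hyper-K\"ahler manifold and $B=\PP^n$, we show that (1) the resulting strata are affine varieties and (2) some fiber has first Betti number at most $n$ and unipotent rank at least $\lfloor n/2\rfloor$. In particular, the $\delta$-locus $D_k$ is nonempty for all $k\le\lceil n/2\rceil$. Its nonemptiness for larger $k$ is not settled here. We give an application to Voisin's conjecture on rational equivalence orbits.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

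Let $\pi:S\to\PP^1$ be an elliptic K3 surface. A fiber of $\pi$ is smooth, multiplicative, or additive according as its first Betti number is $2$, $1$, or $0$. A singular fiber always exists, so the smooth fibers are parametrized by an affine curve. Since the base has dimension $1$, there is nothing more to ask about how the fiber types are arranged.

Now let $X$ be a smooth complex variety of dimension $2n$ with a symplectic form $\sigma$. Throughout, a \emph{Lagrangian fibration} is a projective surjection $\pi:X\to B$ onto a smooth variety, with connected fibers and Lagrangian general fiber. In codimension $1$ on $B$, the singular fibers were described by Hwang--Oguiso \cite{HO}. In higher codimension, the basic general result is Ng\^o's $\delta$-regularity \cite{Ngo,AF,Kim}, which says that very degenerate fibers are \emph{rare}. This paper treats the opposite question: must such fibers exist, and how small can their loci be? We measure degeneracy as follows.

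\begin{definition}\label{def:ranks}
The \emph{abelian}, \emph{toric}, and \emph{unipotent ranks} at a closed point $b\in B$ are
\[ a(b)=\tfrac12\dim\Gr^W_1H^1(X_b,\QQ),\qquad t(b)=\dim W_0H^1(X_b,\QQ),\qquad u(b)=n-a(b)-t(b). \]
We also set
\[ \delta=t+u=n-a,\qquad \rho=t+2u=2n-b_1(X_b),\qquad D_k=\{b\in B:\delta(b)\ge k\}. \]
For an irreducible closed subvariety $Z\subset B$, we write $a(Z),t(Z),\dots$ for the values at a general point of $Z$, and $Z^\circ=\{b\in Z:\rho(b)=\rho(Z)\}$.
\end{definition}

The three ranks are those of the $n$-dimensional algebraic group $\Pic^0(X_b)$. The number $\delta(b)$ is the largest corank of $d\pi$ along $X_b$ (Proposition~\ref{prop:corank}), so it is Ng\^o's invariant, and $\delta$-regularity is the inequality $\codim D_k\ge k$. Our first result needs no compactness.

\begin{theorem}[Purity]\label{main:purity}
Let $\pi:X\to B$ be a Lagrangian fibration.
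\begin{enumerate}
\item For every irreducible closed $Z\subset B$, the inclusion $Z^\circ\subset Z$ is an affine open immersion. Hence $Z\setminus Z^\circ$ is empty or of pure codimension $1$ in $Z$.
\item For $k\ge1$, every irreducible component $T$ of $D_k$ satisfies
\[ k\le\codim T\le 2k-1. \]
\item If $\pi$ is isotrivial, every irreducible component of $D_k$ has codimension $k$.
\end{enumerate}
\end{theorem}

Here \emph{isotrivial} means that the smooth fibers are all isomorphic. One cannot replace $\rho$ by $\delta$ in the first item, and the third item fails without isotriviality (\S\ref{ex:Hitchin}).

Theorem~\ref{main:purity} allows the deeper loci to be empty. For a projective hyper-K\"ahler manifold $X$, we can say more. A smooth base is then $\PP^n$ by \cite{Hw}, and according to the recent preprint \cite{OAI} (see also \cite{Kim26}) the base is always smooth.

\begin{theorem}[Existence of deep degenerations]\label{main:depth}
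Let $\pi:X\to\PP^n$ be a Lagrangian fibration of a projective hyper-K\"ahler manifold, and let $Z\subset\PP^n$ be irreducible and closed of dimension $m$.
\begin{enumerate}
\item $Z^\circ$ is an affine variety. In particular, $b_1(X_b)$ is nonconstant along every complete curve in $\PP^n$.
\item There exists $b\in Z$ with
\[ \rho(b)\ge\rho(Z)+m\qquad\text{and}\qquad u(b)\ge u(Z)+\lfloor m/2\rfloor. \]
\item $D_k\neq\emptyset$ for $k\le\lceil n/2\rceil$. If $\pi$ is isotrivial, then $D_k\ne\emptyset$ for all $k\le n$.
\end{enumerate}
\end{theorem}

Taking $Z=\PP^n$, we find a fiber with $b_1(X_b)\le n$ whose Picard group contains $\GG_a^{\lfloor n/2\rfloor}$, and a point of $X$ where $d\pi$ has rank at most $n/2$. Thus additive degenerations, which a general elliptic K3 surface avoids, are unavoidable for $n\ge2$. Both bounds in (2) are attained for $n=2,3$ (\S\ref{ex:BM}). Nothing is assumed about the deformation type of $X$, its second Betti number, or the multiplicities of the fibers.

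\begin{remark}
It is natural to ask whether $D_k$ always has a component of codimension exactly $k$, for every $k\le n$. For $k=n$ this asks for a totally degenerate fiber. We answer this question only for isotrivial fibrations. In general our argument reaches half of the range and does not control the exact codimension: it alternates between creating a toric direction and turning it into a unipotent one, and the second kind of step need not increase $\delta$.
\end{remark}

\subsection{Earlier work and applications}

The case $k=1$ of Theorems~\ref{main:purity}(2) and~\ref{main:depth}(3), that the discriminant is a nonempty divisor, is due to Hwang and Oguiso \cite[Proposition~4.1]{Hw}, \cite[Proposition~3.1]{HO}. Voisin \cite{Voi24} studied the stratification of $X$ by the rank of $d\pi$ in connection with Chern classes. A totally degenerate fiber exists whenever the topological Euler characteristic of $X$ is nonzero, as it is for the known deformation types. That argument says nothing about a prescribed subvariety $Z$ or about the unipotent rank. Theorem~\ref{main:purity}(1) is a characteristic $0$ counterpart of the purity of Newton strata \cite{dJO}, and Theorem~\ref{main:depth} is in the spirit of the theorem of Gaffney--Lazarsfeld on ramification of coverings of $\PP^n$ \cite{GL}. There are two applications.

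\begin{itemize}
\item (\S\ref{sec:AM}) Argyres--Martone \cite{AM} argued on physical grounds that neighboring strata of a Coulomb branch differ in dimension by one. We prove this when degeneration is measured by local monodromy invariants and the Coulomb branch is a smooth variety.
\item (\S\ref{sec:Voisin}) Voisin \cite{Voi16} conjectured that the points of $X$ whose rational equivalence orbit has dimension $\ge k$ form a set of dimension $2n-k$. If every fiber has a reduced component, we obtain the lower bound $2n-2k+1$ for $k\le\lceil n/2\rceil$, and the full conjecture in the isotrivial case.
\end{itemize}

\subsection{Outline of the proofs and of the paper}

Section~\ref{sec:local systems} concerns an arbitrary local system. Modulo a large prime, its local invariants are the points of the \'etale locus of a finite cover, and this locus is known to be affine over a smooth base. Purity then follows by counting points of an affine \'etale scheme, a device used by Deligne and Vasiu for $p$-rank strata (see \cite{LV}). Passing to the affine cone gives a global statement on $\PP^n$.

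In \S\ref{sec:ranks}, we express the ranks of a fiber in terms of monodromy and of Hamiltonian vector fields, and prove Theorem~\ref{main:purity}. In \S\ref{sec:compact}, we prove Theorem~\ref{main:depth}. The additional point there is that the toric parts of the fibers give a flat subbundle of the cotangent bundle of the base, which cannot exist over a complete curve in $\PP^n$. Appendix~\ref{sec:background} states the external results used in these proofs.

\section{Local systems}\label{sec:local systems}

Let $B$ be a smooth connected complex variety, $j:B_0\to B$ a dense Zariski open subset, and $V$ a local system of free abelian groups of finite rank on $B_0$. Consider the constructible sheaf
\[ I=j_*V_\QQ,\qquad i(b)=\dim I_b. \]
For a small ball $U$ around $b$, the set $U_0=U\cap B_0$ is connected. The stalk $I_b$ is the space of invariants of the \emph{local monodromy group} $G_b$, the image of $\pi_1(U_0)$ in the automorphism group of a stalk of $V$. For $b'\in U$, the natural map $I_b\to I_{b'}$ is injective. Hence $i$ is lower semicontinuous. For an irreducible closed $Z\subset B$, the set
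\[ Z^\circ=\{b\in Z:i(b)=i(Z)\} \]
is therefore Zariski open and dense in $Z$, and $I$ is locally constant on it.

\subsection{Purity over a smooth base}

\begin{theorem}\label{thm:local system}
The inclusion $Z^\circ\subset Z$ is an affine morphism. In particular, $Z\setminus Z^\circ$ is empty or of pure codimension $1$ in $Z$.
\end{theorem}

\begin{proof}
(Step 1: reduction modulo a prime) Each $G_b$ is finitely generated, and up to conjugacy it is constant along the strata of a Whitney stratification of $(B,B\setminus B_0)$. So only finitely many groups occur. If $g_1,\dots,g_r$ generate one of them, its invariants in a stalk $M$ of $V$ form the kernel of
\[ (g_1-1,\dots,g_r-1):M\longrightarrow M^{\oplus r}. \]
Choose a prime $\ell$ such that none of the finitely many cokernels has $\ell$-torsion. Then
\begin{equation}\label{eq:mod l}
\#(M/\ell M)^{G_b}=\ell^{\,i(b)}\qquad\text{for all }b\in B.
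\end{equation}

(Step 2: an affine \'etale scheme) By the Riemann existence theorem, $V/\ell V$ defines a finite \'etale cover $E_0\to B_0$. Let $E\to B$ be the normalization of $B$ in $E_0$, and let $E'\subset E$ be its \'etale locus. A normal analytic germ stays connected after removing a proper analytic subset. So the points of $E_b$ correspond to the $G_b$-orbits in $M/\ell M$, and the local degree at a point is the size of its orbit. Since $B$ is normal, the local degree is $1$ exactly where $E\to B$ is \'etale. Thus \eqref{eq:mod l} gives
\[ \#E'_b=\ell^{\,i(b)}. \]
The inclusion $E'\subset E$ is affine by Theorem~\ref{thm:etale locus}, and $E\to B$ is finite. Hence $E'\to B$ is affine and \'etale.

(Step 3: counting points) Put $N=\ell^{\,i(Z)}$. In the $N$-fold fiber product of $E'$ over $B$, let $F$ be the locus of tuples with pairwise distinct entries. The diagonal of a separated \'etale morphism is open and closed, so $F$ is open and closed in the fiber product. Therefore $F_Z=F\times_BZ$ is affine and \'etale over $Z$.

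Every fiber of $E'$ over $Z$ has at most $N$ points, with equality exactly over $Z^\circ$. So the image of $F_Z$ is $Z^\circ$, and $F_Z\to Z^\circ$ is a torsor under the symmetric group $\mathfrak S_N$. If $Z'\subset Z$ is an affine open subset, it follows that $Z'\cap Z^\circ=F_{Z'}/\mathfrak S_N$ is affine. This proves the first claim. The second holds for the complement of any dense affine open immersion \cite[Corollaire~21.12.7]{EGA}.
\end{proof}

\subsection{Affineness over projective space}

\begin{corollary}\label{cor:affine}
Assume $B=\PP^n$ and $H^0(B_0,V)=0$. If $i(Z)>0$, then $Z^\circ$ is an affine variety.
\end{corollary}

\begin{proof}
Let $q:\mathbb A^{n+1}\setminus\{0\}\to\PP^n$ be the projection. Consider the local system $q^*V$ on $q^{-1}(B_0)\subset\mathbb A^{n+1}$, and let $\hat\imath$ be the dimension of its local invariants. Since $q$ is smooth, $\hat\imath=i\circ q$ away from the origin. The set $q^{-1}(B_0)$ is stable under scaling, and its fundamental group surjects onto that of $B_0$. So the local monodromy group at the origin is the full monodromy group of $V$, and $\hat\imath(0)=0$.

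Let $\hat Z\subset\mathbb A^{n+1}$ be the cone over $Z$. As $i(Z)>0$, we get $\hat Z^\circ=q^{-1}(Z^\circ)$. This variety is affine by Theorem~\ref{thm:local system}, because $\hat Z$ is affine. It is a $\GG_m$-torsor over $Z^\circ$, so every quasi-coherent sheaf $\mathcal F$ on $Z^\circ$ is a direct summand of $q_*q^*\mathcal F$ and has no higher cohomology. Serre's criterion shows that $Z^\circ$ is affine.
\end{proof}

\section{The ranks of a Lagrangian fiber}\label{sec:ranks}

Let $\pi:X\to B$ be a Lagrangian fibration and $H$ a relatively ample line bundle. We apply \S\ref{sec:local systems} to the open subset $B_0$ over which $\pi$ is smooth and to $V=R^1\pi_*\ZZ|_{B_0}$. This local system carries the nondegenerate alternating form
\[ \psi(\eta,\eta')=\int_{X_c}\eta\cup\eta'\cup c_1(H)^{n-1},\qquad c\in B_0. \]

\subsection{Monodromy and the three ranks}

\begin{lemma}\label{lem:R1}
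The restriction map $R^1\pi_*\QQ\to I=j_*V_\QQ$ is an isomorphism. Hence $\rho=2n-i$, and the two definitions of $Z^\circ$ agree.
\end{lemma}

\begin{proof}
Surjectivity is the local invariant cycle theorem \cite[Corollaire~6.2.9]{BBD}. For injectivity, let $U$ be a small ball and suppose that $\eta\in H^1(X_U,\QQ)$ vanishes on the smooth fibers. By the Leray spectral sequence, $\eta|_{X_{U_0}}=\pi^*\beta$ for some $\beta\in H^1(U_0,\QQ)$.

The group $H_1(U_0,\QQ)$ is generated by meridians of the divisorial components $D$ of $U\setminus U_0$. Take a small holomorphic disc in $X_U$, centered over a general point of $D$ and not contained in $\pi^{-1}(D)$. Its boundary is null-homologous in $X_U$ and maps to a positive multiple of the meridian of $D$. So $\beta=0$. Since $X_U$ is smooth, $H^1(X_U,\QQ)\to H^1(X_{U_0},\QQ)$ is injective, and $\eta=0$.
\end{proof}

We view $I_b$ as a subspace of a nearby stalk of $V_\QQ$. For a subspace $S$ of this stalk, write $\rad S=S\cap S^\perp$.

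\begin{lemma}\label{lem:ranks}
For every $b\in B$, the following hold.
\begin{enumerate}
\item $\rad I_b=\rad I_b^\perp=W_0H^1(X_b,\QQ)$.
\item $\psi$ has rank $2a(b)$ on $I_b$ and rank $2u(b)$ on $I_b^\perp$.
\item The natural map $W_0H^1(X_b,\CC)\to H^1(X_b,\OO_{X_b})$ is injective.
\end{enumerate}
The functions $\delta$ and $u$ are upper semicontinuous, and $a,t,u$ are constant on each $Z^\circ$.
\end{lemma}

\begin{proof}
Let $Y=\bigsqcup Y_s\to X_b$ be a projective resolution of the reduced irreducible components of $X_b$, and let $m_s$ be their multiplicities. As $\pi$ is flat, a nearby fiber is homologous in $X_U$ to the cycle of $X_b$. Thus, for $\eta,\eta'\in I_b=H^1(X_b,\QQ)$,
\[ \psi(\eta,\eta')=\sum_s m_s\int_{Y_s}\eta\cup\eta'\cup c_1(H)^{n-1}. \]
On $Y_s$, the class $c_1(H)$ is represented by a semipositive form $\omega$ that is positive on a dense open subset. So $\sqrt{-1}\int_{Y_s}\alpha\wedge\bar\alpha\wedge\omega^{n-1}>0$ for every nonzero holomorphic $1$-form $\alpha$. The right-hand side therefore polarizes $H^1(Y,\QQ)$ and is nondegenerate on each Hodge substructure. The map $H^1(X_b,\QQ)\to H^1(Y,\QQ)$ has kernel $W_0$ by Theorem~\ref{thm:MHS}, and its image is a Hodge substructure. Hence $\rad I_b=W_0$, and $\psi$ has rank $2a$ on $I_b$.

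The space $I_b^\perp$ has the same radical and has dimension $2n-2a-t=2u+t$. This proves (1) and (2). Since $W_0\cap F^1=0$, item (3) also follows from Theorem~\ref{thm:MHS}.

For $b'$ near $b$, we have $I_b\subset I_{b'}$ and $I_{b'}^\perp\subset I_b^\perp$, with equalities when $b,b'\in Z^\circ$. Together with (2) and constructibility, this gives the last assertion.
\end{proof}

\subsection{Hamiltonian vector fields}

The next statement is known when a suitable group scheme acts on $X$ \cite[Lemma~5.17]{AF}; see \cite{dCKS} for group actions on arbitrary fibers. We give a direct proof for our definition of $\delta$.

\begin{proposition}\label{prop:corank}
We have $\delta(b)=\max_{x\in X_b}(n-\rk d\pi_x)$. Consequently, $\codim D_k\ge k$.
\end{proposition}

\begin{proof}
For a local $1$-form $\xi$ on $B$, define the vector field $v_\xi$ by $v_\xi\lrcorner\,\sigma=\pi^*\xi$. These fields are vertical and commute, because this holds over $B_0$. The restriction of $v_\xi$ to $X_b$ depends only on $\xi(b)\in T_b^*B$.

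We first check that
\[ \kappa:\Omega_B\longrightarrow R^1\pi_*\OO_X,\qquad \xi\longm'apsto v_\xi\lrcorner\,c_1(H) \]
is an isomorphism. Multiplication by $\sigma\wedge c_1(H)^{n-1}$, followed by the trace $R^n\pi_*\Omega_X^{n+1}\to\Omega_B$, defines a map in the opposite direction. Over $B_0$, its composition with $\kappa$ is multiplication by the nonzero constant $\pm(H^n\cdot X_c)/n$. The same then holds over $B$, so $\kappa$ is split injective. By Theorem~\ref{thm:Matsushita} it is an isomorphism, and it induces $T_b^*B\cong H^1(X_b,\OO_{X_b})$.

Let $G\subset\Aut^0((X_b)_{\mathrm{red}})$ be the Zariski closure of the group generated by the flows of the $v_\xi$. It is connected and commutative. Let $G_{\mathrm{aff}}$ be its maximal connected affine subgroup, and put
\[ \mathfrak a=\{\xi\in T_b^*B: v_\xi\in\Lie G_{\mathrm{aff}}\}. \]
The corank of $d\pi_x$ is the dimension of $\{\xi:v_\xi(x)=0\}$. This space lies in $\mathfrak a$, because a faithful action on a connected scheme has affine stabilizers. It equals $\mathfrak a$ at a $G_{\mathrm{aff}}$-fixed point, which exists by Borel's theorem. So the largest corank is $\dim\mathfrak a$.

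Choose the resolution $Y$ of the previous proof to be $G$-equivariant, and consider
\[ \varphi:G\longrightarrow\Pic^0(Y),\qquad g\longmapsto g^*H\otimes H^{-1}. \]
Its kernel contains $G_{\mathrm{aff}}$. The kernel is also affine, since it acts faithfully on the linear systems of a high power of $H$ on the $Y_s$. Hence $\ker d\varphi=\Lie G_{\mathrm{aff}}$. Up to a nonzero constant, $d\varphi$ is contraction with $c_1(H)$, so $\mathfrak a$ is the kernel of
\[ T_b^*B\cong H^1(X_b,\OO_{X_b})\longrightarrow H^1(Y,\OO_Y). \]
By Theorem~\ref{thm:MHS}, the image is the $(0,1)$-part of $\Gr_1^WH^1(X_b)$. Thus $\dim\mathfrak a=n-a(b)$. The last assertion is Sard's theorem \cite[Proposition~III.10.6]{Har}.
\end{proof}

\subsection{Proof of the purity theorem}

\begin{proof}[Proof of Theorem~\ref{main:purity}]
(1) Combine Theorem~\ref{thm:local system} with Lemma~\ref{lem:R1}.

(2) Put $c=\codim T$. We have $c\ge k$ by Proposition~\ref{prop:corank}. We construct a chain of irreducible closed subvarieties
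\[ B=Z_0\supset Z_1\supset\dots\supset Z_c=T,\qquad \codim Z_s=s,\qquad \rho(Z_{s+1})>\rho(Z_s). \]
Suppose $Z_s\supsetneq T$ is given. Since $T$ is a component of $D_k$, we have $\delta(Z_s)<k\le\delta(T)$. As $\delta$ is constant on $Z_s^\circ$, it follows that $T\subset Z_s\setminus Z_s^\circ$. Let $Z_{s+1}$ be a component of $Z_s\setminus Z_s^\circ$ containing $T$. It is a divisor in $Z_s$ by (1). The chain now gives
\[ c-1\le\rho(Z_{c-1})\le2\delta(Z_{c-1})\le2k-2. \]

(3) If $\pi$ is isotrivial, the monodromy group preserves a polarized integral Hodge structure and is finite. The invariants of a finite group in a symplectic vector space form a nondegenerate subspace. So $t\equiv0$ by Lemma~\ref{lem:ranks}, and $\rho=2\delta$. Then $\delta$ increases strictly along the chain, which gives $c-1\le\delta(Z_{c-1})\le k-1$.
\end{proof}

\section{Fibrations of hyper-K\"ahler manifolds}\label{sec:compact}

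Unless stated otherwise, $\pi:X\to\PP^n$ is from now on a Lagrangian fibration of a projective hyper-K\"ahler manifold.

\subsection{Degeneration of the toric part}

\begin{proposition}\label{prop:toric}
Let $Z\subset\PP^n$ be irreducible and closed, with $\dim Z\ge1$ and $t(Z)>0$. Then $Z$ contains a prime divisor $Z'$ with $u(Z')>u(Z)$.
\end{proposition}

\begin{proof}
Suppose not. Then the closed set $\{b\in Z:u(b)>u(Z)\}$ has codimension at least $2$ in $Z$. A general linear section of $Z$ provides a complete irreducible curve that avoids this set and meets $Z^\circ$. Let $\nu:C\to\PP^n$ be its normalization. The function $u\circ\nu$ is constant. Over $\nu^{-1}(Z^\circ)$, the radicals form a local subsystem $R\subset\nu^{-1}I$ of rank $t=t(Z)$.

We claim that $R$ extends to a local subsystem of $\nu^{-1}I$ on all of $C$. We use an observation from linear algebra: if $S\subset S'$ and $\psi$ has the same rank on both, then $\rad S\subset\rad S'$. Indeed, a complement $S_0$ of $\rad S$ in $S$ is a maximal nondegenerate subspace of $S'$, so $\rad S'=S'\cap S_0^\perp$.

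Now fix $c\in C$, let $c'$ lie in a small punctured disc around $c$, and put $b=\nu(c)$ and $b'=\nu(c')$. By Lemma~\ref{lem:ranks}, the observation applies to $I_{b'}^\perp\subset I_b^\perp$ and gives
\[ R_{c'}=\rad I_{b'}^\perp\subset\rad I_b^\perp\subset I_b. \]
On the punctured disc, $R$ is thus a local subsystem of the constant sheaf with stalk $I_b$. It is therefore constant and extends across $c$ inside $\nu^{-1}I$, as claimed.

The map $I=R^1\pi_*\QQ\to R^1\pi_*\OO_X$ and Theorem~\ref{thm:Matsushita} now give a homomorphism
\[ R\otimes_\QQ\OO_C\longrightarrow\nu^*R^1\pi_*\OO_X\cong\nu^*\Omega_{\PP^n}\subset\nu^*\OO(-1)^{\oplus(n+1)}. \]
It is injective at a general point by Lemma~\ref{lem:ranks}(3). Its $t$-th exterior power yields a nonzero map from the flat line bundle $\det R\otimes\OO_C$, of degree $0$, to $\nu^*\OO(-t)$, of negative degree. This is a contradiction.
\end{proof}

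\subsection{Proof of the existence theorem}

\begin{proof}[Proof of Theorem~\ref{main:depth}]
(1) Since $H^1(X,\QQ)=0$, the global invariant cycle theorem \cite[Th\'eor\`eme~4.1.1]{Del} gives $H^0(B_0,V)=0$. If $i(Z)>0$, apply Corollary~\ref{cor:affine}. If $i(Z)=0$, then $\delta(Z)=n$, and $Z$ is a point by Proposition~\ref{prop:corank}.

(2) We build a chain $Z=Z_0\supset Z_1\supset\dots\supset Z_m=\{b\}$ in which each term is a prime divisor in the previous one. Let $s<m$.
\begin{itemize}
\item If $t(Z_s)>0$, choose $Z_{s+1}$ with $u(Z_{s+1})>u(Z_s)$ by Proposition~\ref{prop:toric}. It is disjoint from $Z_s^\circ$ by Lemma~\ref{lem:ranks}.
\item If $t(Z_s)=0$, choose any component $Z_{s+1}$ of $Z_s\setminus Z_s^\circ$. This set is nonempty by (1) and of pure codimension $1$ by Theorem~\ref{main:purity}.
\end{itemize}
In both cases $\rho(Z_{s+1})>\rho(Z_s)$, so $\rho(b)\ge\rho(Z)+m$.

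The function $u$ never decreases along the chain. Suppose that it stays constant at some step. Then $t(Z_{s+1})>0$, because $\rho=t+2u$ has increased, and so the next step increases $u$. Thus $u$ increases at least once in any two consecutive steps, which gives $u(b)\ge u(Z)+\lfloor m/2\rfloor$.

(3) Take $Z=\PP^n$ in (2). Then $2\delta(b)\ge\rho(b)\ge n$. In the isotrivial case $\rho=2\delta$, so $\delta$ increases at each of the $n$ steps and $\delta(b)=n$.
\end{proof}

\subsection{Two examples}

\subsubsection{Beauville--Mukai systems of genus $2$ and $3$}\label{ex:BM}
Let $S$ be a very general polarized K3 surface of genus $n\in\{2,3\}$, and let $\pi$ be the relative compactified Jacobian of the polarizing linear system. The ranks $a,t,u$ are those of the generalized Jacobian of the corresponding curve. A node contributes $(t,u)=(1,0)$, a cusp contributes $(0,1)$, and a tacnode contributes $(1,1)$.

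For $n=2$, the singular curves lie over the tangent lines of a general plane sextic and have type $A_1$, $2A_1$, or $A_2$. For $n=3$, they are the singular plane sections of a general quartic surface, and the further types $3A_1$, $A_1+A_2$, and $A_3$ occur. In both cases $\max\rho=n$ and $\max u=1=\lfloor n/2\rfloor$.

\subsubsection{The $\mathrm{SL}_2$-Hitchin fibration}\label{ex:Hitchin}
Let $C$ be a smooth projective curve of genus $g\ge3$. Let $X$ be the moduli space of stable trace-free Higgs bundles $(E,\phi)$ of rank $2$ with a fixed determinant of odd degree. The map $\det\phi$ is a Lagrangian fibration over $B=H^0(C,K_C^2)$, with $n=3g-3$.

For $b\ne0$, the spectral curve is reduced. Then $a(b)$ is the dimension of the Prym variety of its normalization over $C$ (see \cite[\S4]{Ngo}), so $a(b)\ge g-1$ and $\delta(b)\le2g-2$. On the other hand, $\det\phi$ is quadratic in $\phi$, so $d\pi$ vanishes at $(E,0)$ for a stable bundle $E$. Hence $\delta(0)=3g-3$. We conclude that
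\[ D_{2g-1}=\{0\},\qquad\codim D_{2g-1}=3g-3>2g-1. \]

Let $\eta$ be a line bundle of order $2$ and put $Z=\{s^2:s\in H^0(C,K_C\otimes\eta)\}$. This cone has dimension $g-1\ge2$, and $\delta=2g-2$ on $Z\setminus\{0\}$. So $\delta$ jumps on $Z$ only at the origin, and purity fails for $\delta$. By contrast, $\rho$ jumps along the divisor where $s$ acquires a double zero, since two nodes of the spectral curve merge into a tacnode there.

\subsection{Applications}

\subsubsection{Stratification of a Coulomb branch}\label{sec:AM}
A scale-invariant special K\"ahler geometry with freely generated coordinate ring provides an affine space $B$ with a contracting $\GG_m$-action, a stable open subset $B_0$, and a local system $V$ on $B_0$, the charge lattice. The stratification in \cite{AM} is defined using physical data. If we stratify by the dimension $i$ of the local invariants of $V$, the expected absence of dimension jumps holds. It does not require a smooth total space.

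\begin{corollary}
Let $(B,B_0,V)$ be as above, and let $T\subset Z$ be irreducible closed $\GG_m$-stable subvarieties of $B$ with $i(T)<i(Z)$. Then there is a $\GG_m$-stable prime divisor $Z'\subset Z$ with $T\subset Z'$ and $i(Z')<i(Z)$.
\end{corollary}

\begin{proof}
The set $Z\setminus Z^\circ$ is $\GG_m$-stable and contains $T$. By Theorem~\ref{thm:local system}, any of its components containing $T$ is such a divisor.
\end{proof}

By \S\ref{ex:Hitchin}, the same statement is false if one stratifies only by the dimension of the abelian part of the fiber.

\subsubsection{Rational equivalence orbits}\label{sec:Voisin}
Let $S_kX$ be the set of points $x\in X$ such that the points rationally equivalent to $x$ contain a subvariety of dimension $\ge k$. It is a countable union of closed subvarieties. Voisin \cite{Voi16} proved $\dim S_kX\le2n-k$ and conjectured equality for $k\le n$. In the presence of a Lagrangian fibration, the case $k=n$ is due to Lin \cite{Lin}.

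\begin{corollary}
Assume that every fiber of $\pi:X\to\PP^n$ has a reduced irreducible component.
\begin{enumerate}
\item $\dim S_kX\ge2n-2k+1$ for $1\le k\le\lceil n/2\rceil$.
\item If $\pi$ is isotrivial, then $\dim S_kX=2n-k$ for all $k\le n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $X'\subset X$ be the smooth locus of $\pi$, which surjects onto $\PP^n$. Let $P^a$ be the group scheme of Theorem~\ref{thm:Kim}. The identity component of $P^a_b$ is generated by the flows of the $v_\xi$ and acts freely on $X'_b\neq\emptyset$. It is therefore the group $G$ in the proof of Proposition~\ref{prop:corank}, and $\dim G_{\mathrm{aff}}=\delta(b)$.

A connected affine algebraic group is a rational variety. So every point of $X'_b$ lies on a rational subvariety of dimension $\delta(b)$, and
\[ X'\cap\pi^{-1}(D_k)\subset S_kX. \]
When $D_k$ is nonempty, the left-hand side has dimension $n+\dim D_k$. Both items now follow from Theorems~\ref{main:purity} and~\ref{main:depth}(3), together with Voisin's upper bound.
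\end{proof}

\appendix
\section{Background results}\label{sec:background}

The first result strengthens the purity of the branch locus.

\begin{theorem}[{\cite[Tag~0ECD]{Stacks}}]\label{thm:etale locus}
Let $E\to B$ be a morphism of finite type from a normal scheme to a smooth variety over a field. The inclusion of its \'etale locus into $E$ is affine.
\end{theorem}

\begin{theorem}[{\cite{Mat00}, \cite[Theorem~1.3]{Mat05}, \cite{Sch}}]\label{thm:Matsushita}
A Lagrangian fibration is flat, and $R^p\pi_*\OO_X\cong\Omega_B^p$ for all $p$. In particular, these sheaves are locally free and commute with base change.
\end{theorem}

\begin{theorem}[{\cite[Proposition~8.2.5]{Del}, \cite{DB}}]\label{thm:MHS}
Let $F$ be a projective scheme over $\CC$, and let $Y\to F$ be a surjection from a smooth projective scheme. Then the kernel of $H^1(F,\QQ)\to H^1(Y,\QQ)$ is $W_0H^1(F,\QQ)$. Moreover, the quotient of $H^1(F,\CC)$ by the first step of its Hodge filtration factors functorially through $H^1(F,\OO_F)$.
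\end{theorem}

\begin{theorem}[{\cite[\S4]{Kim}}]\label{thm:Kim}
Suppose that the smooth locus $X'$ of a Lagrangian fibration surjects onto $B$. Then there is a smooth commutative group scheme $P^a\to B$ that acts on $X$ over $B$ and acts freely on $X'$. Its Lie algebra is the cotangent bundle of $B$, acting by the Hamiltonian vector fields $v_\xi$.
\end{theorem}

\end{document}
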